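\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dpar}{d_{\mathrm{par}}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Uniform convergence on Perelman's manifold]{Uniform convergence of Brownian motion on Perelman's almost Ricci-flat manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabezas-Rivas and Haslhofer proved that Brownian motion on Perelman's manifold $M\times\mathbb S^N\times I$ converges, as $N\to\infty$, to the Brownian motion of the underlying Ricci flow. We prove that the convergence is uniform over all Ricci flows of a given dimension, and we find its rate. For the parabolic distance on space-time, the Wasserstein distance between the two measures on path space is $N^{-1/4+o(1)}$. The upper bound depends only on $\dim M$, with no dependence on curvature or collapsing, and the lower bound holds for every flow. We also show that the convergence of stochastic parallel transport is not uniform.
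\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow can be encoded in a single Riemannian manifold, at the price of letting the dimension tend to infinity. Given a solution $(M^n,g_\tau)_{\tau\in I}$ of the backward Ricci flow $\partial_\tau g=2\Ric$, Perelman \cite[\S6]{Pe} introduced
\begin{equation}\label{perelman}
\mathscr M=M\times\mathbb S^N\times I,\qquad G=g_\tau+\tau g_{\mathbb S}+\Big(\frac N{2\tau}+R\Big)d\tau^2,
\end{equation}
where $R$ is the scalar curvature of $g_\tau$ and $g_{\mathbb S}$ has constant curvature $1/2N$. The Ricci curvature of $G$ is $O(1/N)$, so elliptic theory on $\mathscr M$ should approximate parabolic theory on the flow. Cabezas-Rivas and Haslhofer \cite{CH} made this rigorous for Brownian motion.

The bound $O(1/N)$, like the error terms in \cite{CH}, depends on the curvature of $g_\tau$ and its derivatives. Thus $N$ has to be chosen after the flow, and for a given $N$ nothing is said about flows that are close to a singularity. In this paper we show that $N$ can be chosen first: Brownian motion on $\mathscr M$ approximates that of the flow with an error that depends only on $n$ and $N$. We also determine the size of this error up to logarithms.

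There is reason to doubt such a statement. Where the curvature of $g_\tau$ is larger than $N$, the metric $G$ need not be almost Ricci-flat, and its Laplacian is not a small perturbation of the heat operator. Even the drift of the time coordinate involves $\partial_\tau R$, which has no universal bound. The point is that these regions cannot hold the motion for long, even if it starts inside one of them.

\subsection{Background on the limit $N\to\infty$}

Brownian motion for an evolving metric was introduced in \cite{ACT}, and was used by Haslhofer and Naber \cite{HN} to characterize the Ricci flow. Theorem 1 of \cite{CH} states that it is the weak limit of Brownian motion on $\mathscr M$, projected to space-time. Theorem 2 of \cite{CH} is the analogue for stochastic parallel transport. Both concern a fixed flow, and both are proved by compactness and uniqueness for martingale problems, which gives no rate. More recently, Bustamante and Reiris \cite{BR} obtained Perelman's entropy from Colding's monotonicity formula on $\mathscr M$, again for a fixed flow. See Davey \cite{Da} for other high-dimensional limits of this kind. We are not aware of an earlier rate for the theorem of \cite{CH}, or of a convergence result on $\mathscr M$ that is uniform in the flow.

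\subsection{Background on estimates without curvature bounds}

On the parabolic side, Bamler \cite{Ba1} showed that the heat kernel of a Ricci flow obeys estimates whose constants depend only on the dimension and a lower bound for $R$. In his theory the natural neighborhoods in space-time are parabolic ones, defined through conjugate heat kernels; Fang and Li \cite{FL} use a distance of this type. These estimates underlie the structure theory of limit flows \cite{Ba2}, to which Choi and Haslhofer \cite{ChH} extended Brownian motion. Our results place the approximation by $\mathscr M$ on the same footing as the estimates of \cite{Ba1}.

\subsection{Main results}

Let $(M^n,g_\tau)_{\tau\in[0,2]}$ be a backward Ricci flow. As in \cite{CH}, $M$ is either closed, or complete with bounded curvature. The curvature bound will not enter any estimate. We work on $\mathbb M=M\times[0,\frac32]$, where the maximum principle gives
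\begin{equation}\label{Rlower}
R\ge -n .
\end{equation}
Let $\mathscr M$ be given by \eqref{perelman} with $I=[0,\frac32]$, the sphere being collapsed at $\tau=0$. Setting $\tau=|y|^2/2N$ with $y\in\mathbb R^{N+1}$, we have $G=g_\tau+|dy|^2+R\,d\tau^2$. So $G$ is a smooth metric on the product of $M$ and a ball, as soon as $N\ge 6n$.

Fix $z=(x,\delta)\in\mathbb M$ with $0\le\delta<1$. Let $Z^N$ be the projection to $\mathbb M$ of the diffusion generated by $\Delta_{\mathscr M}$ and started above $z$. By rotational symmetry, $Z^N$ is a diffusion whose law does not depend on the starting point in $\mathbb S^N$. (We keep the region $\tau<\delta$, so no boundary condition is needed at $z$.) Let $Z_s=(X_s,\delta+s)$ be the Brownian motion of the flow started at $z$, whose generator is
\[
\cL=\partial_\tau+\Delta_{g_\tau}.
\]
Both processes are stopped at $\tau=\frac32$. Their laws on $C([0,1-\delta],\mathbb M)$ are denoted by $\mathbb Q^N_z$ and $\PP^{\mathrm{par}}_z$.

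For $r>0$, let $d_r$ be the distance on $\mathbb M$ of the Riemannian metric
\[
g^r=g_\tau+(R+n+r^{-2})\,d\tau^2 .
\]
It is nonincreasing in $r$, and therefore
\[
\dpar(z,z')=\inf\{r>0 : d_r(z,z')\le r\}
\]
is a distance, which we call the parabolic distance. From the definitions,
\begin{equation}\label{dist}
|\tau(z)-\tau(z')|\le r\,d_r(z,z'),\qquad
|\tau(z)-\tau(z')|^{1/2}\le\dpar(z,z')\le\max\{r,d_r(z,z')\}.
\end{equation}
Where $\dpar\le1$, it dominates the distance of the metric $g_\tau+d\tau^2$ used in \cite{CH}. By Lemma \ref{grad} below, it also controls the Wasserstein distance between conjugate heat kernels. For probability measures on $C([0,1-\delta],\mathbb M)$ we set
\[
\mathcal W(\mathbb Q,\PP)=\inf\ \E\,\min\Big\{1,\ \sup_{0\le s\le1-\delta}\dpar(\gamma_s,\gamma'_s)\Big\},
\]
the infimum being over all couplings $(\gamma,\gamma')$ of $\mathbb Q$ and $\PP$. Convergence in $\mathcal W$ implies weak convergence.

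\begin{mainthm}\label{T1}{\bf (Uniform convergence of Brownian motion)}
There are constants $C$ and $N_0$, depending only on $n$, such that for every flow as above, every $z\in M\times[0,1)$ and every $N\ge N_0$,
\[
\mathcal W(\mathbb Q^N_z,\PP^{\mathrm{par}}_z)\le C\,N^{-1/4}(\log N)^{n+5}.
\]
The exponent is optimal: for every flow and every $z$,
\[
\liminf_{N\to\infty}N^{1/4}\,\mathcal W(\mathbb Q^N_z,\PP^{\mathrm{par}}_z)>0 .
\]
\end{mainthm}

In particular, the flow and the base point may vary with $N$ in any way. They may collapse, or approach a singularity arbitrarily fast. The lengths of the time intervals are only a normalization. For a flow on $[0,T]$, observed up to $T'<T$, one rescales and changes the numerical margins in the proof, and the constants then depend on $n$ and $T'/T$.

The main ingredient is a comparison of Green operators. Let $\mathbf e$ be an independent exponential time of rate $\lambda$, and set
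\[
\cG^N_\lambda\psi(z)=\E_z\,\psi(Z^N_{\mathbf e}),\qquad \cG_\lambda\psi(z)=\E_z\,\psi(Z_{\mathbf e}).
\]
Up to the factor $\lambda$, the kernel of $\cG^N_\lambda$ is the Green function of $\lambda-\Delta_{\mathscr M}$ integrated over $\mathbb S^N$. That of $\cG_\lambda$ is the conjugate heat kernel times $e^{-\lambda s}$, where $s$ is the elapsed time.

\begin{mainthm}\label{T2}{\bf (Uniform convergence of the Green operators and of the clock)}
There are constants $C$ and $N_0$, depending only on $n$, such that the following hold for $N\ge N_0$.
\begin{enumerate}
\item[(a)] If $\lambda\ge20$ and $\psi$ is a bounded Borel function vanishing for $\tau\ge\frac54$, then
\[
\sup_{\mathbb M}|\cG^N_\lambda\psi-\cG_\lambda\psi|\le C\sqrt{\lambda/N}\,\sup|\psi| .
\]
\item[(b)] For every $z=(x,\delta)$ with $\delta<1$, the process $y_s=\tau(Z^N_s)-\delta-s$ satisfies
\[
\E\sup_{0\le s\le\frac{11}{10}-\delta}y_s^2\le C/N .
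\]
\end{enumerate}
Moreover, for a fixed flow and fixed $z$, the variable $\sqrt N\,y_{1-\delta}$ converges in law to a centered Gaussian of variance $2(1-\delta^2)$.
\end{mainthm}

One may ask whether the second theorem of \cite{CH} is uniform as well. Parallel transport in the limit is an isometry between tangent spaces of $M$, so the following result shows that it is not.

\begin{mainthm}\label{T3}{\bf (Failure of uniformity for stochastic parallel transport)}
Fix $N\ge n\ge2$. Consider the round spheres $g_\tau=2(n-1)(\tau+\varepsilon)g_{S^n}$, and start Brownian motion on $\mathscr M$ at $\tau=\varepsilon$. Let $V_s$ be the stochastic parallel transport of a unit vector tangent to $M$, let $\Pi$ be the projection onto $TM$, and let $\varsigma$ be the hitting time of $\tau=\frac12$. Then
\[
\lim_{\varepsilon\to0}\E\,|\Pi V_\varsigma|^2=\frac{n}{n+N+1}.
\]
\end{mainthm}

Two questions are left open. We do not know whether the logarithm in Theorem \ref{T1} can be removed. And if $\dpar$ is replaced by the smaller distance of $g_\tau+d\tau^2$, the upper bound persists, but our lower bound becomes $N^{-1/2}$.

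\subsection{Strategy of the proofs}

We never estimate the coefficients of $\Delta_{\mathscr M}-\cL$ pointwise. Instead we keep this operator in divergence form and test it against the conjugate heat kernel. The resulting errors are controlled by $L^2$ bounds that hold on every Ricci flow (Section \ref{S2}). This works on time scales larger than $\tau/N$.

Below that scale the two operators are really different, and we use De Giorgi's method. The required Sobolev inequality comes from smoothing by the parabolic heat flow, in the manner of the pseudo-Poincar\'e inequalities in \cite{SC}. Moser's logarithmic test function \cite{Mo} joins the two ranges of scales in a weak Harnack inequality, and Theorem \ref{T2} follows from it by a maximum principle (Section \ref{S3}).

Theorem \ref{T2} alone does not give the exponent $\frac14$. In Section \ref{S4} we use a duality argument, in the spirit of the Aubin--Nitsche trick, to show that the error in Theorem \ref{T2}(a) is squared on averaging over the starting point. We can then couple the two motions at about $\sqrt N$ random times. Theorem \ref{T3} is proved in Section \ref{S5}.

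\section{Heat kernel estimates on Perelman's almost Ricci-flat manifold}\label{S2}

This section collects the estimates on which the proofs of Theorems \ref{T1} and \ref{T2} rest. Constants $C$ depend only on $n$, and $N$ is large in terms of $n$. The operators $\nabla,\Div,\Delta$ refer to $g_\tau$, and $dz=dg_\tau\,d\tau$. A function is \emph{caloric} if $\cL h=0$, and \emph{regular} if it is smooth and bounded with bounded derivatives. We use the standard identities
\[
\partial_\tau\,dg_\tau=R\,dg_\tau,\qquad \cL R=-2|\Ric|^2,\qquad (\partial_\tau\Delta)h=-2\langle\Ric,\nabla^2h\rangle .
\]
If $M$ is noncompact, the curvature bound is used only qualitatively. It gives Gaussian bounds for the heat kernel and polynomial growth for its logarithmic derivatives (cf.\ \cite{CTY}), which justify the maximum principle and the integrations by parts below.

\subsection{The Laplacian of $\mathscr M$}

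Put
\[
\ell=\frac{2\tau}N,\qquad \rho=\sqrt{1+\ell R},\qquad \Gamma(\phi)=|d\phi|_G^2=|\nabla\phi|^2+\frac{\ell}{\rho^2}\phi_\tau^2 .
\]
Then $\ell\le3/N$, $\rho\ge\frac12$ and $|\rho-1|\le\min\{\ell|R|,\sqrt{\ell|R|}\}$. The volume of $G$ projects to a multiple of $\tau^{(N-1)/2}\rho\,dz$. Hence $\Delta_{\mathscr M}$ acts on functions on $\mathbb M$ as
\begin{equation}\label{L}
L\phi=\phi_\tau+\frac1\rho\Div(\rho\nabla\phi)+\frac{\sqrt\ell}\rho\,\partial_\tau\Big(\frac{\sqrt\ell}\rho\,\phi_\tau\Big).
\end{equation}
Let $\xi$ vanish near $\tau=0$ and at $\tau=\frac32$. Integrating by parts and using $\ell R=\rho^2-1$, we get
\begin{align*}
\cB(\phi,\xi)&:=\int\xi\,(\rho L\phi-\cL\phi)\,dz\\
&\phantom{:}=\int\Big[(1-\rho)\langle\nabla\xi,\nabla\phi\rangle-\frac{\phi_\tau}\rho\Big(\big(\rho-1+\tfrac1N\big)\xi+\ell\xi_\tau\Big)\Big]dz .
\end{align*}
Since $1/N=\ell/2\tau$, this gives
\begin{align}
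|\cB(\phi,\xi)|&\le\int\Big[|\rho-1||\nabla\xi||\nabla\phi|+\frac\ell\rho|\phi_\tau|\big((|R|+\tau^{-1})|\xi|+|\xi_\tau|\big)\Big]dz\label{B1}\\
&\le\int\sqrt{\ell\,\Gamma(\phi)}\,\Big[\sqrt{|R|}\,|\nabla\xi|+(|R|+\tau^{-1})|\xi|+|\xi_\tau|\Big]dz.\label{B2}
\end{align}

\subsection{The conjugate heat kernel}

Given $z\in\mathbb M$, write $s=\tau-\tau(z)$, and let $K=K_z=(4\pi s)^{-n/2}e^{-f}$ be the conjugate heat kernel based at $z$. Thus $K_\tau=\Delta K-RK$, and $d\nu_s=K\,dg_\tau$ is the law of $X_s$. We write $P_s\phi(z)=\int\phi\,d\nu_s$, so that
\begin{equation}\label{dP}
\frac d{ds}P_s\phi(z)=\int\cL\phi\,d\nu_s=\int\big(\phi_\tau-\langle\nabla\phi,\nabla\log K\rangle\big)\,d\nu_s .
\end{equation}
Set $\Omega=|\Ric|+|\nabla^2\log K|+|\nabla\log K|^2$, and note that $|R|+|\partial_\tau\log K|\le C\Omega$. The next lemma is a simple relative of the integral bounds in \cite{Ba2}; it needs no entropy bound.

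\begin{lem}\label{L2}
Within $\mathbb M$ we have
\[
\int(|R|+|\nabla\log K|^2)\,d\nu_s\le\frac Cs,\qquad \int_t^{2t}\!\!\int\Omega^2\,d\nu_s\,ds\le\frac Ct .
\]
\end{lem}

\begin{proof}
Perelman's functional $\mathcal F=\int(R+|\nabla f|^2)\,d\nu_s=\int(R+\Delta f)\,d\nu_s$ satisfies
\[
\mathcal F'=-2\int|\Ric+\nabla^2f|^2d\nu_s\le-\tfrac2n\mathcal F^2,
\]
see \cite[\S1]{Pe}. So $\mathcal F\le n/2s$, and \eqref{Rlower} gives the first estimate. Next, $\frac d{ds}\int R\,d\nu_s=-2\int|\Ric|^2d\nu_s$. Integrating this identity and the one for $\mathcal F'$ over $[t,2t]$ bounds the integrals of $|\Ric|^2$ and $|\nabla^2f|^2$ by $C/t$. Finally,
\[
\int|\nabla f|^4d\nu_s=\int\Div(|\nabla f|^2\nabla f)\,d\nu_s\le C\int|\nabla f|^2|\nabla^2f|\,d\nu_s,
\]
so that $\int|\nabla f|^4d\nu_s\le C\int|\nabla^2f|^2d\nu_s$.
\end{proof}

The Nash entropy $\cN_z(s)=\int f\,d\nu_s-\frac n2$ is nonincreasing in $s$, because $\cN_z'=\mathcal F-n/2s$. We need the following two results of Bamler, which we state using \eqref{Rlower}. For the noncompact case see \cite[Sections 3--4]{MZ} and \cite[Theorem 3.1]{CMZ}.

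\begin{thm}[{\cite[Theorems 5.9 and 7.1]{Ba1}}]\label{bamler}
We have $K_z\le Cs^{-n/2}e^{-\cN_z(s)}$. For fixed $\tau_*\le\frac32$ and $t=\tau_*-\tau(z)>0$, the function $\cN^*(z)=\cN_z(t)$ satisfies $|\nabla\cN^*|^2\le n/2t+n$ and $|\cL\cN^*|\le n/2t$.
\end{thm}

If $H\ge0$ is caloric and integrable on $\{\tau\le\tau_1\}$, then $\frac d{d\tau}\int H\,dg_\tau=\int RH\,dg_\tau$. Together with \eqref{Rlower} this gives
\begin{equation}\label{mass}
\sup_{\tau\le\tau_1}\int H\,dg_\tau+\int_{\{\tau\le\tau_1\}}|R|H\,dz\le C\int H\,dg_{\tau_1}.
\end{equation}

\subsection{Gradient and volume estimates in space-time}

The following lemma explains the choice of the metrics $g^r$. It is a Ricci flow version of an estimate of Bakry and Ledoux \cite{BL}. Related bounds involving the scalar curvature appear in \cite{BZ,FH}, and related contraction properties in \cite{Lo}.

\begin{lem}\label{grad}
\begin{enumerate}
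\item[(a)] If $h$ is caloric on $\{\tau\le\tau_1\}$ and $t=\tau_1-\tau$, then
\[
2t|\nabla h|^2\le\sup h^2,\qquad |\nabla h|^2+\frac{h_\tau^2}{R+n+n/2t}\le\sup_{\{t=0\}}|\nabla h|^2 .
\]
\item[(b)] On $\{\tau+s\le\frac32\}$ we have $|dP_s\psi|^2_{g^r}\le P_s|d\psi|^2_{g^r}$.
\item[(c)] If $d_r(z_0,z)\le r$ and $\tau(z_0)+2r^2\le\frac32$, then every smooth $h$ satisfies
\[
|h(z)-h(z_0)|\le C\big(d_r(z_0,z)\sup|\nabla h|+r^2\sup|\cL h|\big),
\]
with suprema over $\{-r^2\le\tau-\tau(z_0)\le2r^2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H(z,s)$ solve $\partial_sH=\cL H$, let $U=R+a(\tau)>0$, and put $q=H_\tau/U$. We have
\[
(\cL-\partial_s)|\nabla H|^2=2|\nabla^2H|^2,\quad (\cL-\partial_s)H_\tau=2\langle\Ric,\nabla^2H\rangle,\quad \cL U=a'-2|\Ric|^2 .
\]
Therefore
\[
(\cL-\partial_s)\Big(|\nabla H|^2+\frac{H_\tau^2}U\Big)=2|\nabla^2H+q\Ric|^2+2U|\nabla q|^2-a'q^2 .
\]
The choice $a=n+r^{-2}$ gives (b). For $H=h$ caloric, the trace of $\nabla^2h+q\Ric$ is $-aq$, so the right side is at least $(\frac2na^2-a')q^2$. This is nonnegative for $a=n+n/2t$, which proves the second estimate in (a). The first follows from $\cL(2t|\nabla h|^2+h^2)\ge0$.

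For (c), let $\bar h$ be the caloric function that equals $h$ at $\tau(z_0)+2r^2$. Then $|h-\bar h|\le3r^2\sup|\cL h|$ on the slab. By \eqref{dist}, a minimizing curve from $z_0$ to $z$ stays in $\{|\tau-\tau(z_0)|\le r^2\}$. There $|d\bar h|_{g^r}\le C\sup|\nabla h|$ by (a).
\end{proof}

\begin{lem}\label{vol}
There is $\theta=\theta(n)\in(0,1)$ with the following property. Let $\tau(z_0)\le\frac54$, $r\le\frac1{10}$ and $B=B(z_0,r):=\{d_r(z_0,\cdot)<\theta r\}$. Then there is $V>0$ such that
\[
\int_B(1+r^2|R|)\,dz\le CVr^{n+2},\qquad K_z\le\frac{C}{Vs^{n/2}}\quad\text{for } z\in B,\ 0<s\le2r^2 .
\]
\end{lem}

\begin{proof}
Take $\tau_*=\tau(z_0)+4r^2$ and $V=e^{\cN^*(z_0)}$. By Theorem \ref{bamler} and Lemma \ref{grad}(c), we have $|\cN^*-\log V|\le C$ on $B$. Since $\cN_z(s)\ge\cN^*(z)$ for $z\in B$ and $s\le2r^2$, the bound for $K_z$ follows.

At time $\tau_*$, the potential $f$ of $K_{z_0}$ is at least $\log V-C$ and has mean $\log V+\frac n2$. By Markov's inequality, the set $E=\{f\le\log V+C'\}$ has $\nu$-measure at least $\frac12$ for some $C'=C'(n)$. Since $K_{z_0}\ge1/(CVr^n)$ on $E$, its volume is at most $CVr^n$. Let $H$ be caloric with $H=1_E$ at time $\tau_*$. Then $H(z_0)\ge\frac12$, so Lemma \ref{grad}(a),(c) gives $H\ge\frac14$ on $B$ if $\theta$ is small. Now apply \eqref{mass}.
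\end{proof}

\subsection{Testing the Laplacian against the conjugate heat kernel}

Fix $z$, and let $0<2a\le b$ with $\tau(z)+2b\le\frac32$. Let $\zeta=\zeta_{a,b}(s)$ be the square of the continuous piecewise linear function that vanishes outside $[a,2b]$ and equals $1$ on $[2a,b]$. Put $\|\phi\|_\zeta^2=\int\Gamma(\phi)\,\zeta\rho K\,dz$. The size of a function $h$ will be measured by
\begin{align*}
\epsilon_1(h;r,b)&=r\big(\sup|\nabla h|+\sqrt b\,\sup|\cL h|\big),\\
\epsilon_2(h;r,b)&=r^2\big(\sup|h'|+b\sup|h''|\big),
\end{align*}
where the second is defined only if $h$ is a function of $\tau$ alone.

\begin{lem}\label{test}
Suppose that $\ell\le r^2\le\Lambda a$ on $\{a\le s\le2b\}$, and let $\phi,\psi,h$ be regular there. Let $\epsilon$ be $\epsilon_1(h;r,b)$ or $\epsilon_2(h;r,b)$, with suprema over this slab. Then, with $C=C(n,\Lambda)$,
\begin{gather}
\int|\rho-1|\zeta K\,dz\le Cr\sqrt b,\qquad r^2\int_{\{a\le s\le2b\}}h_\tau^2K\,dz\le C\epsilon_1(h;r,b)^2,\label{E0}\\
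\Big|\int(\zeta\rho L\phi+\zeta'\phi)K\,dz\Big|\le C\|\phi\|_\zeta,\label{E1}\\
\Big|\int\psi\,\zeta\rho K\,(L-\cL)h\,dz\Big|\le C\epsilon\big(\sup|\psi|+\|\psi\|_\zeta\big).\label{E2}
\end{gather}
\end{lem}

\begin{proof}
Let $\omega=\Omega+s^{-1}+|\zeta'|/\zeta$. Summing Lemma \ref{L2} over dyadic intervals gives
\begin{equation}\label{omega}
\int\omega^2\zeta K\,dz\le\frac C{r^2},\qquad\int|R||\nabla\log K|\zeta K\,dz\le\frac Cr .
\end{equation}
The same lemma gives $\int\ell|R|\zeta K\,dz\le Cr^2\log(2b/a)\le Cr\sqrt b$. By Bochner's formula and an integration by parts,
\[
\frac d{ds}\int|\nabla h|^2d\nu_s=2\int\Big(|\nabla^2h|^2-\cL h\,\big(\Delta h+\langle\nabla h,\nabla\log K\rangle\big)\Big)d\nu_s .
\]
We integrate in $s$ and use $\int|\nabla\log K|\,d\nu_s\le Cs^{-1/2}$. This bounds $\iint|\nabla^2h|^2d\nu_s\,ds$ by $C(\sup|\nabla h|^2+b\sup|\cL h|^2)$. As $h_\tau=\cL h-\Delta h$, we obtain \eqref{E0}.

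By \eqref{dP}, the integral in \eqref{E1} equals $\cB(\phi,\zeta K)$. Since $\tau\ge s$, \eqref{B2} bounds it by $Cr\int\sqrt{\Gamma(\phi)}\,\omega\zeta K\,dz$. Now use \eqref{omega}.

For \eqref{E2}, put $\xi=\psi\zeta K$ and suppose first that $\epsilon=\epsilon_1$. The integral equals $\cB(h,\xi)+\int\xi(1-\rho)\cL h\,dz$, and the last term is controlled by \eqref{E0}. By \eqref{B1},
\begin{multline*}
|\cB(h,\xi)|\le\int\sqrt{\Gamma(\psi)}\,\big(r^2|R||\nabla h|+r|h_\tau|\big)\zeta K\,dz\\
+Cr^2\sup|\psi|\int\big(|R||\nabla\log K||\nabla h|+\omega|h_\tau|\big)\zeta K\,dz .
\end{multline*}
The Cauchy--Schwarz inequality, \eqref{E0} and \eqref{omega} give the claim.

If $h=h(\tau)$, then $\rho(L-\cL)h=\sqrt\ell\,\partial_\tau(\sqrt\ell\rho^{-1}h')$. Writing $\rho^{-1}=1+(\rho^{-1}-1)$, we find that the integral equals
\[
\int\xi\Big(\ell h''+\frac{h'}N\Big)dz+\int\frac{\rho-1}\rho\,h'\Big(\ell\xi_\tau+\big(\ell R+\tfrac1N\big)\xi\Big)dz .
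\]
The first term is at most $C\epsilon_2\sup|\psi|$, because $4b/N\le r^2$. The second is at most
\[
C\sup|h'|\int\Big(r^3|R|\sqrt{\Gamma(\psi)}+r^4\omega^2\sup|\psi|\Big)\zeta K\,dz,
\]
and \eqref{omega} applies again.
\end{proof}

\section{Convergence of the Green operators}\label{S3}

Here we prove Theorem \ref{T2}. In the first two subsections we fix $z_0$ with $\tau_0=\tau(z_0)\in(0,\frac54]$, and set
\[
r^2=\ell(\tau_0),\qquad B=B(z_0,r).
\]
On $\{|\tau-\tau_0|\le3r^2\}$ we have $r^2/2\le\ell\le2r^2$. On this slab $\Gamma(\phi)$ is comparable to $|d\phi|^2_{g^r}$, and $\tau^{(N-1)/2}$ is comparable to a constant. For $0<\sigma\le1$ define the averaging operator
\[
S_\sigma\psi=\int_{a}^{2a}\frac{2(s-a)}{a^2}\,P_s\psi\,ds,\qquad a=\sigma r^2 .
\]
Functions on $B$ are extended by zero.

\subsection{A De Giorgi lemma}

\begin{lem}\label{DG}
There is $\sigma=\sigma(n)\in(0,1]$ with the following property. Let $\phi:B\to[0,1]$ be Lipschitz with $L\phi\ge-r^{-2}$ weakly. If $S_\sigma1_{\{\phi>0\}}\le\frac18$ on $B$, then $\phi(z_0)\le\frac12$.
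\end{lem}

\begin{proof}
Let $d\mu=\rho\,dz/(Vr^{n+2})$, with $V$ from Lemma \ref{vol}. Then $\mu(B)\le C$.

\step{1} \emph{If $\psi\ge0$ is Lipschitz with compact support in $B$, and $0<\sigma\le1$, then}
\begin{equation}\label{PP}
\sup_BS_\sigma\psi\le C\sigma^{-\frac{n+2}2}\!\int\psi\,d\mu,\qquad\int_B(\psi-S_\sigma\psi)^2d\mu\le C\sqrt\sigma\,r^2\!\int\Gamma(\psi)\,d\mu .
\end{equation}
The first bound follows from the bound on $K_z$ in Lemma \ref{vol}. For the second, let $u=\rho\Gamma(\psi)$ and $s_*=2\sigma r^2$. We have $|\nabla\psi|\le C\sqrt u$ and $|\psi_\tau|\le Cr^{-1}\sqrt{\rho u}$. For $z\in B$ and $s\le s_*$, Lemma \ref{L2} gives $\int\rho\,d\nu_s\le Cr^2/s$. Hence \eqref{dP} yields $|\frac d{ds}P_s\psi|\le Cs^{-1/2}(P_su)^{1/2}$ on $B$, and so
\[
(\psi-S_\sigma\psi)^2\le Cs_*^{1/4}\int_0^{s_*}s^{-1/4}P_su\,ds .
\]
Applying \eqref{mass} to the caloric extension of each time slice of $u$, we get
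\[
\int_BP_su\,dz\le C\int u\,dz,\qquad\int_0^{s_*}\!\!\int_B\rho^2P_su\,dz\,ds\le Cr^2\int u\,dz .
\]
By the Cauchy--Schwarz inequality,
\[
\int_0^{s_*}\!\!\int_Bs^{-1/4}\rho\,P_su\,dz\,ds\le Cs_*^{1/4}r\int u\,dz,
\]
and \eqref{PP} follows.

\step{2} \emph{Iteration.} For $j\ge0$ let
\[
B_j=\{d_r(z_0,\cdot)<\tfrac12(1+2^{-j})\theta r\},\quad k_j=\tfrac12(1-2^{-j}),\quad a_j=\mu(B_j\cap\{\phi>k_j\}).
\]
Let $\chi_j$ be a cutoff supported in $B_j$, equal to $1$ on $B_{j+1}$, with $\Gamma(\chi_j)\le C4^jr^{-2}$. Put $\psi_j=\chi_j(\phi-k_j)_+$. The operator $L$ is symmetric for $\tau^{(N-1)/2}\rho\,dz$, so testing with $\chi_j\psi_j$ gives the Caccioppoli inequality $r^2\int\Gamma(\psi_j)\,d\mu\le C4^ja_j$. On $B_{j+1}\cap\{\phi>k_{j+1}\}$ we have $\psi_j\ge2^{-j-2}$. Thus, by \eqref{PP}, for any $\sigma_j\in(0,1]$,
\[
\sup_BS_{\sigma_j}\psi_j\le2^{-j-3}\quad\Longrightarrow\quad a_{j+1}\le C16^j\sqrt{\sigma_j}\,a_j .
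\]
For $j=0$ the hypothesis allows $\sigma_0=\sigma$, so $a_1\le C\sqrt\sigma$. For $j\ge1$, \eqref{PP} allows $\sigma_j=(C2^{j+3}a_j)^{2/(n+2)}$; if this exceeds $1$, the conclusion is trivial. Hence $a_{j+1}\le C32^ja_j^{1+1/(n+2)}$. If $\sigma$ is small in terms of $n$, then $a_j\to0$, and so $\phi\le\frac12$ near $z_0$.
\end{proof}

\subsection{A weak Harnack inequality}

\begin{prop}\label{WH}
Let $10r^2\le t\le\min\{\tau_0,\frac1{20}\}$ and $\Sigma=M\times[\tau_0-r^2,\tau_0+3t]$. Let $v,h$ be regular on $\Sigma$ and let $m>0$. Suppose that on $\Sigma$
\[
p:=h-v\ge0\qquad\text{and}\qquad Lv-\cL h\ge\frac{m-p}t .
\]
Let $\epsilon>0$ be an upper bound for either $\epsilon_1(h;r,t)$ or $\epsilon_2(h;r,t)$, with suprema over $\Sigma$. Then $m\le C(p(z_0)+\epsilon)$.
\end{prop}

\begin{proof}
Let $\sigma$ be as in Lemma \ref{DG}. Define
\[
\Phi(p)=\log\Big(1+\frac m{p+\epsilon}\Big),\qquad\phi=\Phi(p)\ge0,\qquad\psi=-\Phi'(p)>0 .
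\]

\step{1} \emph{We have $S_\sigma\phi\le C$ on $B$.}
Direct computation gives
\[
\psi\le\epsilon^{-1},\qquad p\psi\le1,\qquad m\psi\ge e^\phi-2,\qquad(\Phi')^2\le\Phi''\le\epsilon^{-2}.
\]
Since $L\phi=\Phi''\Gamma(p)+\psi(Lv-Lh)$, it follows that
\begin{equation}\label{logineq}
\Phi''\Gamma(p)+\frac{e^\phi-3}t\le L\phi+\psi\,(L-\cL)h .
\end{equation}
Fix $z\in B$, and let $K=K_z$ and $\zeta=\zeta_{\sigma r^2,t}$. As $\ell\le4r^2$ on $\Sigma$, Lemma \ref{test} applies with $2r$ in place of $r$ and $\Lambda=4/\sigma$. Put $\mathcal E=\int\Phi''\Gamma(p)\zeta\rho K\,dz$. Then $\|\phi\|_\zeta^2\le\mathcal E$ and $\|\psi\|^2_\zeta\le\epsilon^{-2}\mathcal E$. Also $\int\zeta\rho K\,dz\le Ct$ by \eqref{E0}. Integrating \eqref{logineq} against $\zeta\rho K$ and using \eqref{E1} and \eqref{E2}, we get
\[
\mathcal E+\frac1{2t}\int e^\phi\zeta K\,dz\le C+C\sqrt{\mathcal E}-S_\sigma\phi(z)+\int_{\{t\le s\le2t\}}|\zeta'|\phi K\,dz .
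\]
For $t\le s\le2t$ we have $|\zeta'|\phi=\frac2t\sqrt\zeta\,\phi\le\frac1t(\frac12\zeta e^\phi+C)$, because $\phi^2\le2e^\phi$. So the last integral can be absorbed, and Step 1 follows.

\step{2} \emph{Conclusion.}
On $B$ we have $|\cL h|\le\epsilon/r^2$ and $|h-h(z_0)|\le C_1\epsilon$ with $C_1=C_1(n)$. This follows from Lemma \ref{grad}(c) in the case of $\epsilon_1$, and from \eqref{dist} in the case of $\epsilon_2$. Put
\[
\tilde p=h(z_0)+C_1\epsilon-v,\qquad k=3\big(p(z_0)+(C_1+1)\epsilon\big),\qquad\varphi=(1-\tilde p/k)_+ .
\]
On $B$ we have $\tilde p\ge p\ge0$, so $0\le\varphi\le1$ there, and $\varphi(z_0)\ge\frac23$. On $B\cap\{\varphi>0\}$ we have $p<k$, and hence $Lv\ge-\epsilon/r^2-k/t\ge-k/r^2$. Thus $L\varphi\ge-r^{-2}$ weakly on $B$. By Lemma \ref{DG} there is $z\in B$ with $S_\sigma1_{B\cap\{\varphi>0\}}(z)>\frac18$. On this set $\phi\ge\log(1+m/2k)$. Step 1 now gives $\log(1+m/2k)\le C$.
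\end{proof}

\subsection{Conclusion of the proof}

\begin{prop}\label{comp}
Let $20\le\lambda\le N/25$, and let $h$ be regular on $\mathbb M$ and vanish for $\tau\ge\frac54$. Let $v$ be the bounded solution of $(\lambda-L)v=(\lambda-\cL)h$ with $v=0$ at $\tau=\frac32$. Then $|v-h|\le C\kappa$, where
\[
\kappa=N^{-1/2}\big(\sup|\nabla h|+\lambda^{-1/2}\sup|\cL h|\big).
\]
If $h=h(\tau)$, one may instead take $\kappa=N^{-1}(\sup|h'|+\sup|h''|)$.
\end{prop}

\begin{proof}
We may assume $\kappa>0$. The function $v$ lifts to a smooth, rotationally invariant solution of an elliptic equation on $\mathscr M$, so it is regular up to $\tau=0$. Fix a nondecreasing $\beta_0:[0,\infty)\to[0,3]$, smooth on $(0,\infty)$, which equals $\sqrt x$ for $x\le4$ and is constant for $x\ge5$. For a large $A=A(n)$ put
\[
\beta(\tau)=A\kappa\lambda^{-1/2}\beta_0(\lambda\tau)\in[0,A\kappa],\qquad m_0=\sup(v-h+\beta).
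\]
Since we may replace $h$ by $-h$, it suffices to show $m_0<2A\kappa$. Suppose not. Let $\tilde h=h-\beta+m_0$ and $p=\tilde h-v$. Then $\inf p=0$, and
\[
Lv-\cL\tilde h=\lambda(m_0-\beta-p)+\beta'\ge A\kappa\lambda+\beta'-\lambda p .
\]

Given $z_0$ with $0<\tau_0\le\frac54$, take $t=\min\{\tau_0,1/\lambda\}$. Then Proposition \ref{WH} applies to $v$ and $\tilde h$ with $m=\frac14A\kappa\sqrt{\tau_0}$. Indeed, $t\beta'\ge m$ on $\Sigma$ if $t=\tau_0$, and $tA\kappa\lambda\ge m$ otherwise. On $\Sigma$ we have $\beta'+\tau_0|\beta''|\le CA\kappa/\sqrt{\tau_0}$. So, for either choice of $\kappa$, we can take $\epsilon=C\kappa\sqrt{\tau_0}\,(1+A/\sqrt N)$. If $A$ is large and $N\ge A^2$, we conclude that $p(z_0)\ge\kappa\sqrt{\tau_0}$.

Near $\tau=0$ we have $p_\tau<0$, because $\beta'\to\infty$. Hence $p\ge c$ on $\{\tau\le\frac54\}$ for some $c>0$. For $\tau\ge\frac54$, the function $\beta$ is constant, $h=0$ and $Lv=\lambda v$. The maximum principle gives $p\ge\min\{c,A\kappa\}$ there. This contradicts $\inf p=0$.
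\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) We may assume that $\lambda\le N/25$ and $|\psi|\le1$. Since the claim bounds the total variation of a measure, we may also assume $\psi\in C_c^\infty(M\times[0,\frac54))$. Let $h=\cG_\lambda\psi=\int_0^\infty\lambda e^{-\lambda s}P_s\psi\,ds$. By Lemma \ref{grad}(a) and the equation $(\lambda-\cL)h=\lambda\psi$,
\begin{equation}\label{hbounds}
|\nabla h|\le C\sqrt\lambda,\qquad|\cL h|\le2\lambda .
\end{equation}
Now apply Proposition \ref{comp}, in which $v=\cG^N_\lambda\psi$.

(b) Apply Proposition \ref{comp} with $\lambda=20$ to two fixed functions $h_i(\tau)$, $i=1,2$, that equal $\tau^i$ on $[0,\frac98]$. We obtain $v_i=h_i+O(1/N)$ with $Lv_i=h_i'+O(1/N)$. Let $\varsigma$ be the minimum of $2$ and the hitting time of $\tau=\frac98$. By It\^o's formula there are bounded martingales $M^1,M^2$, starting at $0$, such that for $s\le\varsigma$
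\[
y_s=M^1_s+O(1/N),\qquad y_s^2+2(\delta+s)y_s-2\int_0^sy_{s'}\,ds'=M^2_s+O(1/N).
\]
Since $(\delta+s)M^1_s-\int_0^sM^1_{s'}\,ds'$ is a martingale, we get $\E\,y_\varsigma^2\le C/N$. Doob's inequality for $M^1$ then gives $\E\sup_{s\le\varsigma}y_s^2\le C/N$. If $\varsigma\le\frac{11}{10}-\delta$, then $y_\varsigma\ge\frac1{40}$. Therefore
\begin{equation}\label{exit}
\PP\big(\varsigma\le\tfrac{11}{10}-\delta\big)\le C/N .
\end{equation}
As $y$ is bounded on the time interval in question, (b) follows.

Finally, for a fixed flow, \eqref{L} gives $L\tau=1+O(1/N)$ and $2N\Gamma(\tau)=4\tau+O(1/N)$, now with constants depending on the flow. So $\sqrt N\,y$ is, up to $o(1)$, a continuous martingale. By (b), its quadratic variation at time $1-\delta$ converges in probability to $\int_0^{1-\delta}4(\delta+s)\,ds=2(1-\delta^2)$. The martingale central limit theorem completes the proof.
\end{proof}

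\section{Convergence on path space}\label{S4}

We turn to Theorem \ref{T1}. Throughout this section,
\[
\eta=N^{-1/4},\qquad\lambda=\eta^{-2},\qquad\cG^N=\cG^N_\lambda,\qquad\cG=\cG_\lambda,\qquad\cD=\cG^N-\cG .
\]
Theorem \ref{T2}(a) then reads $|\cD\psi|\le C\eta\sup|\psi|$.

\subsection{Displacement estimates}

\begin{lem}\label{tail}
Let $\eta\le a\le N^{-1/16}$ and $\tau(z)\le\frac65$, and let $\mathbf e$ be an independent exponential time of mean $a^2$. Then
\[
\PP_z\Big(\sup_{s\le\mathbf e}d_a(z,Z^N_s)>Ca\log N\Big)\le N^{-10},
\]
and the same holds for $Z$.
\end{lem}

\begin{proof}
Let $\tau(z')\le\frac65+\frac1{40}$ and $F=(1-d_a(z',\cdot)/(Aa))_+$, with $A=A(n)$ large. By \eqref{dist}, $F$ vanishes for $\tau\ge\frac54$. By \eqref{dP} and Lemma \ref{L2},
\[
\Big|\frac d{ds}P_sF\Big|\le\frac C{Aa}\big(s^{-1/2}+a^{-1}\big).
\]
Hence $|\cG_{1/a^2}F-F|\le C/A\le\frac1{20}$ everywhere. Theorem \ref{T2}(a) then gives $|\cG^N_{1/a^2}F-F|\le\frac1{10}$.

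Start either process at $z'$, and let $\varsigma$ be its exit time from $\{F>0\}$. By the strong Markov property, $\frac9{10}\le\PP(\varsigma\ge\mathbf e)+\frac1{10}$, so $\PP(\varsigma<\mathbf e)\le\frac15$. Now start at $z$ and apply this at $\lceil10\log N\rceil$ successive exit times. By \eqref{dist}, the successive centers stay in $\{\tau\le\frac65+\frac1{40}\}$.
\end{proof}

\subsection{Averaging over the starting point}

\begin{prop}\label{avg}
Let $\psi$ be a Borel function with $|\psi|\le1$ that vanishes for $\tau\ge\frac54$. If $\tau(z)\le\frac65$, then $\cG|\cD\psi|(z)\le C\eta^2$.
\end{prop}

\begin{proof}
By approximation, let $\psi$ be smooth with compact support in $\{\tau<\frac54\}$. Put $v=\cG^N\psi$, $h=\cG\psi$ and $w=v-h$. Then $|w|\le C\eta$, and
\begin{equation}\label{weq}
Lw=\lambda w-(L-\cL)h,\qquad(\lambda-\cL)w=(L-\cL)v .
\end{equation}
Let $K=K_z$. The part of $\cG|w|(z)$ coming from $s\le1/N$ or $s\ge\frac1{100}$ is at most $C\eta^2$. So it suffices to prove
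\begin{equation}\label{goal}
\int\lambda e^{-\lambda s}\pi wK\,dz\le C\eta^2
\end{equation}
for every smooth $\pi$ with $|\pi|\le1$ and compact support in $\{\frac1N<s<\frac1{100}\}$. Below, $t$ ranges over the numbers $2^j/N\le\frac1{50}$ with $j\ge0$, and $Q_t=\{t\le s\le2t\}$.

\step{1} \emph{We have}
\begin{equation}\label{energy}
\int_{Q_t}\Gamma(w)K\,dz\le C\eta^2(1+\lambda t),\qquad\int_{Q_t}h_\tau^2K\,dz\le C\lambda(1+\lambda t).
\end{equation}
Apply Lemma \ref{test} with $\zeta=\zeta_{t/2,2t}$ and $r^2=3/N$. By \eqref{hbounds}, $\epsilon_1(h;r,2t)\le\epsilon:=C\eta\sqrt{1+\lambda t}$, so the second bound follows from \eqref{E0}. By \eqref{weq}, we have $2\Gamma(w)\le L(w^2)+2w(L-\cL)h$. Hence \eqref{E1} and \eqref{E2} give
\[
2\|w\|_\zeta^2\le C\eta^2+C\eta\|w\|_\zeta+C\epsilon(\eta+\|w\|_\zeta),
\]
and the first bound follows.

\step{2} \emph{The dual problem.}
Let $qK$ be the solution of
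\[
(\partial_\tau-\Delta+R+\lambda)(qK)=\lambda e^{-\lambda s}\pi K
\]
that vanishes for $s\le1/N$. By comparison, $|q|\le\lambda se^{-\lambda s}$. With $\Delta_K=\Delta+\langle\nabla\log K,\nabla\,\cdot\,\rangle$ and $F=\lambda e^{-\lambda s}\pi-\lambda q$, the equation reads
\begin{equation}\label{qeq}
q_\tau=\Delta_Kq+\langle\nabla\log K,\nabla q\rangle+F .
\end{equation}
On $\{t/2\le s\le4t\}$ we have $|q|+t|F|\le\gamma_t:=C\lambda te^{-\lambda t/4}$. We claim that
\begin{equation}\label{dual}
\int_{Q_t}\big(\gamma_t^{-2}|\nabla q|^4+q_\tau^2\big)K\,dz\le C\gamma_t^2/t .
\end{equation}
To see this, rescale parabolically and normalize $q$ so that $t=\gamma_t=1$. Let $I_0,I_1,I_2,I_3$ be the $\nu_s$-integrals of $\Omega^2$, $|\nabla q|^2$, $(\Delta_Kq)^2$ and $|\nabla q|^4$, respectively. Bochner's formula for $\Delta_K$ gives $\int|\nabla^2q|^2d\nu_s\le I_2+C\sqrt{I_0I_3}$. Moreover,
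\[
I_3=-\int q\,\big(|\nabla q|^2\Delta_Kq+2\nabla^2q(\nabla q,\nabla q)\big)d\nu_s\le C\sqrt{I_3}\,\big(I_2+\sqrt{I_0I_3}\big)^{1/2}.
\]
Hence $I_1^2\le I_3\le C(I_0+I_2)$. Using \eqref{qeq}, we get
\begin{align*}
I_1'&=\int\Big(|\nabla q|^2\frac{\Delta K}K-2\Ric(\nabla q,\nabla q)-2q_\tau\Delta_Kq\Big)d\nu_s\\
&\le-I_2+C\sqrt{I_0I_3}+C\le-\tfrac12I_2+C(I_0+1).
\end{align*}
Multiply by $\vartheta^2$, where $\vartheta$ is a cutoff for $[1,2]$ in $[\frac12,4]$, and integrate. Since $\int_{1/2}^4I_0\le C$ by Lemma \ref{L2}, we obtain
\[
\int\vartheta^2I_2\le C+C\int\vartheta\sqrt{I_0+I_2}.
\]
So $\int_1^2(I_2+I_3)\le C$, and \eqref{qeq} yields \eqref{dual}.

\step{3} \emph{Conclusion.}
Let $\xi=\chi(s)qK$, where $\chi$ is a fixed cutoff with $\chi=1$ for $s\le\frac1{100}$ and $\chi=0$ for $s\ge\frac1{50}$. Up to an error $C\lambda e^{-\lambda/100}$, the integral in \eqref{goal} equals $\int\xi(\lambda-\cL)w\,dz$. By \eqref{weq}, this is
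\[
\cB(w,\xi)+\cB(h,\xi)+\int\xi(1-\rho)Lv\,dz .
\]
Since $|Lv|\le2\lambda$ and $\int|\rho-1|\,d\nu_s\le C/(Ns)$, the last term is at most $C\lambda/N=C\eta^2$.

On $Q_t$ put $U=\gamma_t(\Omega+t^{-1})+\gamma_t^{-1}|\nabla q|^2+|q_\tau|$. By Lemma \ref{L2} and \eqref{dual}, we have $\int_{Q_t}U^2K\,dz\le C\gamma_t^2/t$. Also,
\[
\sqrt{|R|}\,|\nabla\xi|+(|R|+\tau^{-1})|\xi|+|\xi_\tau|\le CUK,\qquad|\nabla\xi|^2\le C\gamma_tUK^2 .
\]
In particular $\int_{Q_t}|\nabla\xi|^2K^{-1}dz\le C\gamma_t^2$. We estimate $\cB(w,\xi)$ by \eqref{B2}, and $\cB(h,\xi)$ by \eqref{B1} with $|\rho-1|\le\ell|R|$. By \eqref{hbounds}, \eqref{energy} and Lemma \ref{L2}, the total contribution of $Q_t$ is at most
\[
C\Big(\frac\eta{\sqrt N}+\frac{\sqrt\lambda}N\Big)\sqrt{1+\lambda t}\;\frac{\gamma_t}{\sqrt t}\le C\eta^2\sqrt{\lambda t(1+\lambda t)}\;e^{-\lambda t/4}.
\]
Summing over the dyadic values of $t$ gives \eqref{goal}.
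\end{proof}

In Proposition \ref{avg} the test function is chosen before the starting point. To let it depend on the starting point, we take several steps. Set
\[
\cT^N=(\cG^N)^{n+2},\qquad\cT=\cG^{n+2},\qquad\Theta(z)=\|\delta_z\cT^N-\delta_z\cT\|_{\mathrm{TV}},
\]
where $\delta_z\cT$ denotes the measure $\psi\mapsto\cT\psi(z)$.

\begin{prop}\label{TV}
If $\tau(z)\le\frac98$, then $\Theta(z)\le C\eta$ and $\cG^N\Theta(z)\le C\eta^2(\log N)^{n+2}$.
\end{prop}

\begin{proof}
By Lemma \ref{tail}, any sequence of at most $n+3$ steps from $z$, each taken with $\cG^N$ or $\cG$, stays within $d_\eta$-distance $C\eta\log N$ of $z$ with probability at least $1-CN^{-10}$. Thus, for a suitable $r=C\eta\log N$, it stays in $B=B(z,r)\subset\{\tau<\frac65\}$. At the cost of errors $O(N^{-10})$, we may therefore multiply all functions below by $1_B$. Write
\[
\cT^N-\cT=\sum_{i=0}^{n+1}(\cG^N)^i\,\cD\,\cG^{n+1-i}.
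\]
Every term is $O(\eta)$ by Theorem \ref{T2}(a), which gives the first claim. The terms with $i\ge1$ contain the factor $\cG^N\cD=\cG\cD+\cD\cD$, which is $O(\eta^2)$ by Proposition \ref{avg}. The remaining term has total variation $\Theta_0(z')=\|\delta_{z'}\cD\cG^{n+1}\|_{\mathrm{TV}}\le C\eta$. Hence
\[
\cG^N\Theta(z)\le\cG^N\Theta_0(z)+C\eta^2\le\cG\Theta_0(z)+C\eta^2 .
\]
With respect to $dg_\tau\,d\tau$, the kernel of $\cG^{n+1}$ is
\[
k(z',z'')=\frac{\lambda^{n+1}s^n}{n!}e^{-\lambda s}K_{z'}(z''),\qquad s=\tau(z'')-\tau(z')>0 .
\]
By Lemma \ref{vol}, $k\le C\lambda^{1+n/2}/V$ on $B\times B$, and $B$ has volume at most $CVr^{n+2}$. Applying Proposition \ref{avg} for each $z''$, we obtain
\[
\cG\Theta_0(z)\le\int_B\cG\big|\cD\big(1_Bk(\cdot,z'')\big)\big|(z)\,dz''+CN^{-10}\le C\eta^2\lambda^{1+n/2}r^{n+2}.
\]
The right side is $C\eta^2(\log N)^{n+2}$.
\end{proof}

\subsection{Conclusion of the proof}

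\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{dist}, every coupling satisfies $\sup_s\dpar(Z^N_s,Z_s)\ge|y_{1-\delta}|^{1/2}$. So the lower bound follows from the last assertion of Theorem \ref{T2}. We prove the upper bound.

Let $T_j$ be the $(n+2)j$-th point of a Poisson process of rate $\lambda$ independent of $Z^N$, with $T_0=0$. Define $T_j'$ in the same way for $Z$. Then $z_j=Z^N_{T_j}$ and $z_j'=Z_{T'_j}$ are Markov chains with kernels $\cT^N$ and $\cT$. Let $J=\lceil\lambda(\frac{21}{20}-\delta)/(n+2)\rceil\le C\eta^{-2}$. By \eqref{exit} and the concentration of $T_J$ and $T_J'$, the following holds with probability at least $1-C/N$:
\begin{equation}\label{good}
T_J,T_J'\in[1-\delta,\tfrac{11}{10}-\delta],\quad\text{and }\ \tau(Z^N_s),\tau(Z_s)\le\tfrac98\ \text{ for }s\le\tfrac{11}{10}-\delta .
\end{equation}

\step{1} \emph{Let $\bar d=\min\{1,d_\eta\}$. The two chains can be coupled so that $D=\max_{j\le J}\bar d(z_j,z_j')$ satisfies $\E D\le C\eta(\log N)^{n+4}$.}

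Let $W$ be the $1$-Wasserstein distance of $\bar d$, and let $z,z'\in\{\tau\le\frac98\}$. The kernel $\cT$ is an average of the $P_s$, in which the times $s\ge\frac14$ have weight at most $N^{-10}$. If $d_\eta(z,z')<1$, a minimizing curve from $z$ to $z'$ stays in $\{\tau\le\frac54\}$. So Lemma \ref{grad}(b) and Kantorovich duality give
\[
W(\delta_z\cT,\delta_{z'}\cT)\le\bar d(z,z')+N^{-10}.
\]
By Lemma \ref{tail},
\[
W(\delta_z\cT^N,\delta_z\cT)\le C\eta\log N\;\Theta(z)+CN^{-10}.
\]
Couple the chains by choosing, measurably, an optimal coupling at each step. Let $\mathcal F_j$ be the resulting filtration. Then
\[
\E\big[\bar d(z_{j+1},z'_{j+1})\,\big|\,\mathcal F_j\big]\le\bar d(z_j,z_j')+\alpha_j,
\]
where $\alpha_j=C\eta\log N\;\Theta(z_j)+CN^{-10}$ if both points lie in $\{\tau\le\frac98\}$, and $\alpha_j=1$ otherwise.

For $j\ge1$, the point $z_j$ arises from the preceding Poisson point by one step of $\cG^N$. Hence Proposition \ref{TV} and \eqref{good} give
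\[
\E\alpha_0\le C\eta^2\log N,\qquad\E\alpha_j\le C\eta^3(\log N)^{n+3}+C/N\quad(1\le j<J).
\]
Thus $\E\sum_{j<J}\alpha_j\le\alpha:=C\eta(\log N)^{n+3}$. The process
\[
\bar d(z_j,z_j')+\E\Big[\sum_{j\le i<J}\alpha_i\,\Big|\,\mathcal F_j\Big]
\]
is a nonnegative supermartingale, so $\PP(D>x)\le\alpha/x$. As $D\le1$, we get $\E D\le\alpha(1+|\log\alpha|)$.

\step{2} \emph{From the chains to the paths.}
Extend the coupling to $(Z^N,(T_j))$ and $(Z,(T_j'))$ by means of their conditional laws given the two chains. Let $Y=\sup_{s\le11/10-\delta}|y_s|$. Outside an event of probability $C\eta^2$, we have \eqref{good} and the following three bounds:
\begin{enumerate}
\item[(i)] $Y\le\eta$;
\item[(ii)] $d_\eta(Z^N_s,z_j)\le C\eta\log N$ for $T_j\le s\le T_{j+1}$ and $j<J$;
\item[(iii)] $\dpar(Z_s,Z_{s'})\le C\log N\,(\eta+|s-s'|^{1/2})$ for $s,s'\le\frac{11}{10}-\delta$ with $|s-s'|\le3\eta$.
\end{enumerate}
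Here (i) follows from Theorem \ref{T2}(b), and (ii) from Lemma \ref{tail}. For (iii), apply Lemma \ref{tail} with $a=2^k\eta\le N^{-1/16}$ at the times $ia^2$, $i\ge0$. Since $\PP(\mathbf e\ge2a^2)=e^{-2}$, it bounds the oscillation of $Z$ on $[ia^2,(i+2)a^2]$ by $Ca\log N$, outside probability $CN^{-10}$. A union bound and \eqref{dist} give (iii).

Assume these bounds and $D<1$. Given $s\le1-\delta$, choose $j<J$ with $T_j\le s\le T_{j+1}$. Since $\tau(z_j')=\delta+T_j'$, \eqref{dist} gives
\[
|T_j'-s|\le\eta D+C\eta^2\log N+Y\le3\eta .
\]
Passing from $Z_s^N$ to $Z_s$ through $z_j$ and $z_j'$, and using $\sqrt{\eta D}\le\eta+D$, we find
\[
\dpar(Z^N_s,Z_s)\le C\log N\,\big(\eta\sqrt{\log N}+D+\sqrt Y\big).
\]
If $D=1$, the right side is at least $1$. Finally, $\E\sqrt Y\le C\eta$ by Theorem \ref{T2}(b). Taking expectations and using Step 1, we obtain $\mathcal W(\mathbb Q^N_z,\PP^{\mathrm{par}}_z)\le C\eta(\log N)^{n+5}$.
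\end{proof}

\section{Stochastic parallel transport on Perelman's manifold}\label{S5}

It remains to treat the shrinking spheres. In this section $N$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem \ref{T3}]
Here $R=n/(2(\tau+\varepsilon))$, so $a:=\ell/\rho^2$ is a function of $\tau$ with $\tau/N\le a\le2\tau/N$ and $0\le a'\le2/N$. The metric $G$ is a doubly warped product. Let $\Pi_0$, $\Pi_1=\Pi$ and $\Pi_2$ be the projections onto $e_0=\sqrt a\,\partial_\tau$, $TS^n$ and $T\mathbb S^N$. The slices have principal curvatures
\[
k_1=\frac{\sqrt a}{2(\tau+\varepsilon)}\le k_2=\frac{\sqrt a}{2\tau}.
\]
For $i=1,2$, the Levi-Civita connection of $G$ satisfies $\nabla^G_X\Pi_i=-k_i(\Pi_iX\otimes e_0+e_0\otimes\Pi_iX)$. Consequently,
\[
\Delta_{\mathscr M}\Pi_1=2k_1^2(n\Pi_0-\Pi_1),\qquad\Delta_{\mathscr M}\Pi_2=2k_2^2(N\Pi_0-\Pi_2).
\]

Apply It\^o's formula to $|\Pi_iV_s|^2$. Since $\nabla^G_{e_0}\Pi_i=0$, the martingale parts are orthogonal to the Brownian motion that drives the one-dimensional diffusion $\tau(Z^N_s)$. So they vanish on conditioning on this diffusion. Denote the conditional expectations of $|\Pi_0V_s|^2$, $|\Pi_1V_s|^2$ and $|\Pi_2V_s|^2$ by $u_0$, $nu_1$ and $Nu_2$. Then
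\[
u_i'=2k_i^2(u_0-u_i)\quad(i=1,2),\qquad u_0+nu_1+Nu_2=1 .
\]
With $c=1/(n+N+1)$, the quantity $\mathcal V=(u_0-c)^2+n(u_1-c)^2+N(u_2-c)^2$ is at most $1$ and satisfies
\[
\mathcal V'=-4nk_1^2(u_1-u_0)^2-4Nk_2^2(u_2-u_0)^2\le-4k_1^2\,\mathcal V .
\]
It therefore suffices to show that $\mathcal I=\int_0^\varsigma k_1^2\,ds$ tends to infinity in probability as $\varepsilon\to0$.

The function $\phi=\log(\tau^2+\varepsilon^2)$ satisfies
\[
|L\phi|+\Gamma(\phi)\le\frac{C\tau}{\tau^2+\varepsilon^2}\le Ck_1^2 .
\]
By It\^o's formula, $\log(1/8\varepsilon^2)\le C\mathcal I+M_\varsigma$, where $M$ is a martingale with $M_0=0$ and $\langle M\rangle_\varsigma\le C\mathcal I$. Hence $\PP(\mathcal I\le A)\to0$ as $\varepsilon\to0$, for every $A<\infty$.
\end{proof}

\end{document}
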